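# The limits of simply generated noncrossing trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when simply generated noncrossing trees converge in distribution for the Hausdorff distance, and we find all possible limits. Kortchemski and Marzouk proved convergence to the uniform $\alpha$-stable triangulation when the associated offspring distribution is critical and attracted to a stable law of index $\alpha\in(1,2]$. We show that this hypothesis is necessary. The only other possible limit is the whole disk, which appears exactly when one vertex dominates the sum of the squared degrees. No regularity, moment or criticality assumption is made on the weights.

## 1 Introduction

Join the $n$-th roots of unity by $n-1$ chords which form a tree and do not cross. The result is called a noncrossing tree. Marckert & Panholzer [MP02] related uniform noncrossing trees to conditioned Bienaymé–Galton–Watson trees. We consider noncrossing trees weighted by their degrees, and ask for which weights a large tree has a limit and which limits occur.

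**Random subsets of the disk.** We view a noncrossing tree as a compact subset of the closed unit disk $\overline{\mathbb D}$. Convergence is always meant for the Hausdorff distance. In this topology, Aldous [Ald94] obtained the Brownian triangulation $\mathbf L_2$ as the limit of uniform triangulations of polygons. Curien & Kortchemski [CK14] showed that uniform noncrossing trees have the same limit. For $\alpha\in(1,2)$, Kortchemski & Marzouk [KM16] built the uniform $\alpha$-stable triangulation, denoted here by $\mathbf L_\alpha$, by triangulating at random the faces of the stable lamination of [Kor14]. For every $\alpha\in(1,2]$, the set $\mathbf L_\alpha$ almost surely has Hausdorff dimension $1+1/\alpha$; see [KM16, Theorem 2] and [LGP08].

**Simply generated noncrossing trees.** A weight sequence is a sequence $(w(k))_{k\ge1}$ of nonnegative numbers with $w(1)>0$ and $w(k)>0$ for some $k\ge3$. This only excludes the cases where there is no tree or where every tree is a path. The weight of a tree $\theta$ is $\Omega(\theta)=\prod_{v\in\theta}w(\deg v)$. Let $A_n$ be the total weight of the noncrossing trees with $n$ vertices, and let $\mathscr T_n$ be such a tree, chosen with probability $\Omega(\theta)/A_n$. Limits are taken along the integers $n$ with $A_n>0$. Set

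$$\pi(k)=(k+1)w(k+1),\qquad \phi(x)=\sum_{k\ge0}\pi(k)x^k,$$

and let $\rho$ be the radius of convergence of $\phi$. If $\rho>0$, let $b$ be the solution in $(0,\rho]$ of $b\phi'(b)=\phi(b)$ when there is one, and $b=\rho$ otherwise. If $\rho=0$, let $b=0$. Then $\mu(k)=\pi(k)b^k/\phi(b)$ is a probability distribution, with $\mu(0)>0$ and mean $m\le1$ [Jan12, Theorem 7.1]. We consider two conditions.

- $(\mathrm S_\alpha)$: $m=1$ and $\mu$ is in the domain of attraction of a stable law of index $\alpha$. That is, $m=1$ and $x\mapsto\sum_{k\le x}k^2\mu(k)$ is regularly varying with index $2-\alpha$.
- $(\mathrm C)$: the degrees of $\mathscr T_n$ satisfy
$$\frac{\max_v(\deg v)^2}{\sum_v(\deg v)^2}\longrightarrow1\quad\text{in probability}.$$

The degrees have an explicit law, given in (3) below. It shows that (C) is a "one big jump" property of a conditioned product measure.

**Theorem 1.** *Let $w$ be any weight sequence.*

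1. *For $\alpha\in(1,2]$, $\mathscr T_n$ converges in distribution to $\mathbf L_\alpha$ if and only if $(\mathrm S_\alpha)$ holds.*
2. *$\mathscr T_n$ converges in probability to $\overline{\mathbb D}$ if and only if* (C) *holds.*
3. *If none of these conditions holds, then $\mathscr T_n$ does not converge in distribution.*

The sufficiency of $(\mathrm S_\alpha)$ is the main theorem of [KM16], which we use as such. (For $\alpha=2$, the description of the domain of attraction recalled there is narrower than the classical one above. The proof uses it only through Duquesne's theorem [Duq03] and the local limit theorem, which hold in the classical generality.) The other assertions are, to our knowledge, new. With $\mathbf L_1=\overline{\mathbb D}$, the possible limits are exactly the sets $\mathbf L_\alpha$, $\alpha\in[1,2]$, of dimension $1+1/\alpha$. In the third case, we do not describe the subsequential limits.

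The proof studies the probability that four random vertices span a star. We first show that it tends to $1$ exactly when the limit is the disk (Proposition 5). If this happens along no subsequence, we randomize $n$. The probability of a star then becomes an explicit function of the derivatives of $\phi$, and its convergence forces $(\mathrm S_\alpha)$ (Proposition 7). Finally, we show that stars can be recognized on the limiting compact set, so that this probability converges whenever $\mathscr T_n$ does (Section 5).

**Applications.** The disk is the limit in the classical condensation regimes, which are not covered by [KM16].

**Corollary 2.** *We have $\mathscr T_n\to\overline{\mathbb D}$ in probability in each of the following cases:*

1. *$m<1$ and the sequence $\mu(k)$ is regularly varying;*
2. *$m=1$ and the sequence $\mu(k)$ is regularly varying with index $-2$;*
3. *$\pi(k)=(k!)^\gamma$ for some $\gamma>0$.*

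One might then expect the first part of Theorem 1 to extend to $\alpha=1$, with the Cauchy domain of attraction as the hypothesis. This is false.

**Theorem 3.** *There is a weight sequence with $m=1$ and $\mu([k,\infty))\sim1/(k\log^2k)$ for which $\mathscr T_n$ does not converge in distribution.*

By Corollary 2, another law with the same tail asymptotics gives convergence. So (C) cannot be replaced by a condition on the asymptotic tail of $\mu$.

**Related work.** For arbitrary weights, local limits of simply generated plane trees were classified by Janson [Jan12]. Condensation is studied in [JS11, JJS11, Kor15, KR19, KV25]. Kortchemski & Richier [KR19] mention as folklore that contour functions have no nontrivial scaling limit outside the stable domains of attraction. Degrees normalized by their $\ell^2$ norm, as in (C), govern the limits of trees with prescribed degrees and of their dual laminations [BHT21, Mar22]. Two results of a similar flavor to our converse are Slack's necessity of regular variation in Yaglom's theorem [Sla72], and the characterization of stable trees by re-rooting invariance [HPW09]. Decomposing a tree along the subtree spanned by marked vertices is a classical technique; see [DLG02].

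Below, "whp" means with probability tending to $1$, and $O_P$, $o_P$ have their usual meaning. Arc lengths are normalized so that the circle $\mathbb S^1$ has length $1$.

## 2 Coding noncrossing trees

### 2.1 Ordered trees and branches

The *branches* at a vertex $v$ are the components of the tree with $v$ removed. Since edges do not cross, each branch consists of consecutive vertices of the circle. Listing the branches clockwise from $v$ gives a linear order on the neighbors of $v$. A tree with such an order at every vertex is called *ordered*.

Conversely, an ordered tree can be drawn in exactly one way up to rotation. Indeed, a branch attached to $v$ through a neighbor $u$ fills its arc according to the following rule:

$$\text{the branches at }u\text{ listed after }v,\quad\text{then }u,\quad\text{then the branches at }u\text{ listed before }v.\tag{1}$$

This is the left-right coding of [PP02]; see also [KM16, Section 2.2].

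In a branch, a vertex with $k$ children has $k+1$ possible positions for its parent in its order. The total weight $t_n$ of the branches with $n$ vertices is therefore the partition function of the simply generated plane tree $\tau_n$ with offspring weights $\pi$. In particular $Z(z)=\sum_nt_nz^n$ satisfies $Z=z\phi(Z)$. By requiring the vertex $1$ to be a leaf, or by cutting an edge, we get

$$w(1)t_{n-1}\le A_n,\qquad \sum_\theta\Omega(\theta)\,e_a(\theta)=n\,t_at_{n-a},\tag{2}$$

where $e_a(\theta)$ is the number of oriented edges with $a$ vertices on the side of their origin.

### 2.2 Degrees

Label the vertices of $\mathscr T_n$ by $1,\dots,n$ uniformly at random. Given the underlying labelled tree, the orders at the vertices are independent and uniform. Given the degrees $(d_1,\dots,d_n)$, the underlying tree is uniform among the $(n-2)!/\prod_i(d_i-1)!$ trees with these degrees. Hence

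$$\mathbb P(d_1,\dots,d_n)\ \propto\ \prod_{i=1}^n\pi(d_i-1)\qquad\text{on}\qquad\sum_{i=1}^n(d_i-1)=n-2.\tag{3}$$

**Lemma 4.**

1. *The proportion of vertices of degree $k+1$ in $\mathscr T_n$ tends to $\mu(k)$ in probability.*
2. *For rotation-invariant events, the probabilities under $\mathscr T_n$ and under $\mathscr T_n$ conditioned on the complex number $1$ being a leaf differ by $o(1)$. Under this conditioning, the shape of the branch at $1$ has the law of $\tau_{n-1}$.*
3. *The graph distance between two uniform vertices of $\mathscr T_n$ is $o_P(n)$.*

*Proof.* The first assertion is Janson's law of large numbers for the model (3), valid for all weights [Jan12, Theorem 11.4].

Let $N$ be the number of leaves and $E$ a rotation-invariant event. Then
$$\mathbb P(E,\ 1\text{ is a leaf})=\mathbb E[\mathbf 1_EN/n]=\mu(0)\mathbb P(E)+o(1),$$
which gives the second assertion.

By [Jan12, Theorem 7.12], the subtree of descendants of a uniform vertex of $\tau_n$ converges in distribution to a Bienaymé–Galton–Watson tree with offspring law $\mu$, which is finite. The mean number of descendants of a uniform vertex is thus $o(n)$. It equals the mean height of a uniform vertex, and the third assertion follows from the second. ∎

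### 2.3 Stars and forks

Let $X_1,\dots,X_4$ be independent uniform points of $\mathbb S^1$, independent of the tree, and let $x_i$ be the vertex nearest to $X_i$. Both are called *marks*. By Lemma 4, whp the $x_i$ are distinct and none lies on the path between two others. In that case the subtree they span is of one of two types.

- A *star* has one branch point, of degree $4$.
- A *fork* has two branch points, of degree $3$, each associated with a pair of marks.

In both cases, the *leg* of $x_i$ is the branch containing $x_i$ at its branch point.

## 3 Condensation and the whole disk

Let $\chi(\theta)$ be the maximum, over the edges of $\theta$, of the proportion of vertices on the smaller side of the edge.

**Proposition 5.** *Along any subsequence, the following are equivalent:*

- (a) *$\mathscr T_n\to\overline{\mathbb D}$ in probability;*
- (b) *the probability that the marks form a fork tends to $0$;*
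- (c) *condition* (C) *holds;*
- (d) *$\chi(\mathscr T_n)\to0$ in probability.*

*Proof.* **(a) ⇒ (b).** Let $c_1(v)\ge c_2(v)\ge\cdots$ be the sizes of the branches at $v$, and set $s(v)=\min\big(c_1(v),\sum_{i\ge3}c_i(v)\big)$. We first show that

$$\max_vs(v)=o_P(n).\tag{4}$$

Condition on the underlying labelled tree and suppose that $s(v)\ge\varepsilon n$. Let $l$ and $r$ be the total sizes of the branches listed before and after the largest one. As the order at $v$ is uniform,

$$\mathbb E[lr]=\frac16\sum_{i,j\ge2,\ i\ne j}c_ic_j\ \ge\ \frac16\Big(\sum_{i\ge2}c_i\Big)\Big(\sum_{i\ge3}c_i\Big)\ge\frac{\varepsilon^2n^2}6.$$

So $l,r\ge\varepsilon^2n/12$ with probability at least $\varepsilon^2/12$. On this event, consider the triangle formed by $v$ and the two extreme vertices of the largest branch. Its corners are well separated, so it contains a disk whose radius depends only on $\varepsilon$. Its interior meets at most one edge, namely the one joining $v$ to that branch. The distance from $\mathscr T_n$ to $\overline{\mathbb D}$ is then bounded below. Thus (a) implies (4).

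Let $B$ be the event that the marks form a fork with pairs $\{x_1,x_2\}$ and $\{x_3,x_4\}$, and let $a_1,\dots,a_4$ be the sizes of the legs. Exchanging two legs preserves the weight, so the $a_i$ are exchangeable on $B$. Therefore

$$\mathbb P(B)\le2\,\mathbb P(B,\ a_1,a_2<\varepsilon n/2)+4\,\mathbb P(B,\ a_1,a_2\ge\varepsilon n/2).\tag{5}$$

Fix $\eta<\varepsilon/2$. Let $E$ be the event that $\max_vs(v)\le\eta n$ and that any two marks are at least $\varepsilon n+1$ steps apart on the circle. By (4), $\mathbb P(E^c)\le12\varepsilon+o(1)$.

On $B\cap E$, let $v$ be the branch point of $x_1$ and $x_2$. The branch at $v$ containing $x_3$ and $x_4$ has at least $\varepsilon n$ vertices, and so do the other branches at $v$ taken together. The case $a_1,a_2\ge\varepsilon n/2$ is impossible, since it gives $s(v)\ge\varepsilon n/2$.

Suppose that $a_1,a_2<\varepsilon n/2$, and root the tree at $x_3$. Then $v$ is the last ancestor of $x_1$ with at least $\varepsilon n$ descendants, so $v$ is determined by the tree, $x_1$ and $x_3$. The two largest branches at $v$ both have at least $(\varepsilon-\eta)n$ vertices, and the remaining ones have at most $\eta n$ vertices in total. The mark $x_2$ must lie in the remaining ones, which has conditional probability at most $\eta$.

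By (5), $\limsup\mathbb P(B)\le72\varepsilon+2\eta$. This proves (b).

**(b) ⇒ (c).** A proportion $\mu(0)+o_P(1)$ of the vertices are leaves. So (b) implies that, given the degrees, the probability $f$ that four distinct uniform leaves form a fork is $o_P(1)$.

We use the Foata–Fuchs bijection [FF70], in the form of [ADMM21, Sections 2.1 and 2.2]. It maps the trees with degrees $(d_v)$ to the words in which each letter $v$ occurs $d_v-1$ times. If $\ell_0<\ell_1<\cdots$ are the leaves, then $\ell_{i+1}$ joins the subtree spanned by $\ell_0,\dots,\ell_i$ at the letter of the $i$-th repetition in the word. Leaves are exchangeable, so $f$ is the probability that the first two repetitions in a uniform word carry different letters.

Set $g_v=(d_v-1)(d_v-2)$, $\sigma^2=\sum_vg_v$ and $t=1/(2\sigma)$. Generate the word by giving each copy of each letter an independent uniform time in $[0,1]$. The numbers $B_v$ of copies seen by time $t$ are independent binomial variables. Since $(d_v-3)t\le1/2$,

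$$\mathbb P(B_v=2)\ge g_vt^2/4,\qquad\sum_v\mathbb P(B_v\ge2)\le\sigma^2t^2/2=1/8.$$

If two of the $B_v$ equal $2$ and all others are at most $1$, the first two repetitions differ. Hence

$$f\ge\frac78\cdot\frac{t^4}{16}\sum_{u<v}g_ug_v\ge\frac1{600}\Big(1-\frac{\max_vg_v}{\sigma^2}\Big).$$

Let $v$ have maximal degree $D$. We obtain $\sum_{u\ne v}g_u=o_P(D^2)$. The number of leaves is $2+\sum_u(d_u-2)^+\le D+\sum_{u\ne v}g_u$, so Lemma 4 gives $n=o_P(D^2)$. As $d_u^2\le4g_u+4$, we conclude that $\sum_{u\ne v}d_u^2=o_P(D^2)$, which is (C).

**(c) ⇒ (d).** Keep $v$ and $D$ as above, and note that (C) forces $D\to\infty$. Explore the branches at $v$ in depth-first order. This lists the other $n-1$ vertices in such a way that the partial sums of $d_u-2$ first hit $-D$ at the last step. Given the degrees, all such lists are equally likely. By the cycle lemma, a uniform cyclic shift of the list is a uniform permutation.

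By Doob's inequality for sampling without replacement, the partial sums along a uniform permutation stay within $O_P\big((\sum_{u\ne v}d_u^2)^{1/2}\big)=o_P(D)$ of the line $i\mapsto-iD/(n-1)$. A branch of size $c$ is a cyclic interval of length $c$ with sum $-1$. Hence $cD/(n-1)\le1+o_P(D)$, simultaneously for all branches at $v$. They all have size $o_P(n)$, which gives (d).

**(d) ⇒ (a).** Some vertex has all its branches of size at most $n/2$, and hence at most $\chi n$. Its neighbors are $O(\chi)$-dense in the circle, so its edges are $O(\chi)$-dense in the disk. ∎

## 4 Trees of random size

In this section and the next, we work under the following assumption.

> (N) The conditions of Proposition 5 hold along no subsequence.

Then there is $\varepsilon>0$ such that, for all large $n$,

$$\mathbb P(\text{fork})\ge\varepsilon\qquad\text{and}\qquad\mathbb P(\chi(\mathscr T_n)\ge\varepsilon)\ge\varepsilon.\tag{6}$$

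### 4.1 Growth of the partition function

When $\rho>0$, replacing $w(k)$ by $w(k)b^{k-1}/\phi(b)$ does not change the law of $\mathscr T_n$, and makes $\pi=\mu$. We call such weights *normalized*.

For normalized weights, $Z$ is the generating function of the size of a Bienaymé–Galton–Watson tree, so $Z(1)=1$. Its radius of convergence is exactly $1$. Otherwise $x=Z(z)>1$ would satisfy $\phi(x)<x$ for some $z>1$. Then $\rho>1$, so $m=1$, and convexity would give $\phi(x)\ge x$.

**Lemma 6.** *Under* (N), *we have $\rho>0$, and the normalized weights satisfy $\sum_nn^3A_n=\infty$.*

*Proof.* By (2) and (6), for large $n$,

$$w(1)t_{n-1}\le A_n\le\frac n\varepsilon\sum_{\varepsilon n\le a\le(1-\varepsilon)n}t_at_{n-a}.$$

Set $y_j=j^3t_{j+1}$ for $j\ge1$, and take $n=j+2$. For large $j$, and hence for all $j$ beyond some $j_0$,

$$y_j\le\frac Cj\max y_ay_{j-a}\le\max y_ay_{j-a},\tag{7}$$

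where the maxima are over $\varepsilon j/2\le a\le j-\varepsilon j/2$. By induction, $y_j\le K^j$ for some $K$. As $t_{k+1}\ge\pi(k)\pi(0)^k$, this gives $\rho>0$.

Now apply (7) to the normalized weights and suppose that $y_j\to0$. Choose $j_1\ge j_0$ such that $y_j\le1/2$ for all $j\ge\varepsilon j_1/2$. The bound $y_j\le2^{-j/j_1}$ holds for $\varepsilon j_1/2\le j\le j_1$, and (7) extends it to all larger $j$. This is impossible, since $Z$ has radius $1$. So $y_j$ does not tend to $0$, and (2) gives the claim. ∎

The weights are normalized from now until the end of Section 5.

### 4.2 Generating functions of stars and forks

For $z\in(0,1)$, set

$$G(z)=\sum_{n\ge2}n^3A_nz^n,\qquad\delta(z)=1-z\phi'(Z(z)),\qquad M(z)=zZ'(z)=\frac{Z(z)}{\delta(z)}.$$

The series $G(z)$ is finite by (2). Let $\mathbb Q_z$ be the law obtained by choosing $n$ with probability $n^3A_nz^n/G(z)$, and then sampling $\mathscr T_n$ and its marks. Each marked ordered tree $\theta$ with $n$ vertices then has probability $z^n\Omega(\theta)/G(z)$.

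By Lemma 6, $G(z)\to\infty$ as $z\uparrow1$, so $n\to\infty$ in $\mathbb Q_z$-probability. Consequently,

$$\mathbb Q_z(\text{star})+\mathbb Q_z(\text{fork})\to1,\qquad\liminf_{z\uparrow1}\mathbb Q_z(\text{fork})>0.\tag{8}$$

A vertex with $j$ distinguished neighbors, together with its other branches, has generating function

$$z\sum_dd(d-1)\cdots(d-j+1)\,w(d)Z^{d-j}=z\phi^{(j-1)}(Z).$$

For $j=2$ we call this object a *block*. Its generating function is $1-\delta$. A leg is a sequence of blocks followed by a branch rooted at the mark, so its generating function is $M$. A star consists of a center and four legs. A fork consists of a pairing of the marks, two branch points, a sequence of blocks between them, and four legs. Hence

$$G\cdot\mathbb Q_z(\text{star})=z\phi'''(Z)M^4,\qquad G\cdot\mathbb Q_z(\text{fork})=\frac{3\,(z\phi''(Z))^2M^4}{\delta}.\tag{9}$$

These are product decompositions. Given the type, the pieces are therefore independent, and each has probability proportional to its weight times $z^{\text{size}}$.

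Set $q=1-Z(z)$, which decreases continuously to $0$ as $z\uparrow1$, and define

$$\psi(q)=\phi(1-q)-(1-q),\qquad r(q)=-\frac{\psi'(q)\psi'''(q)}{\psi''(q)^2}\ge0.$$

We have $1-z=\psi(q)/\phi(Z)$ and $\delta=\psi'(q)+(1-z)\phi'(Z)$. By convexity, $\psi(q)\le q\psi'(q)$. So, as $z\uparrow1$,

$$1-z\sim\psi(q),\qquad\delta(z)\sim\psi'(q),\qquad\mathbb Q_z(\text{fork})=\frac3{3+r(q)}+o(1),\tag{10}$$

where the last relation follows from (8) and (9).

### 4.3 A Tauberian argument

**Proposition 7.** *Assume* (N). *Then $m=1$, and there are $c,q_0>0$ such that*

$$c\le\frac{q\psi''(q)}{\psi'(q)}\le1\qquad(0<q\le q_0).\tag{11}$$

*If moreover $\mathbb Q_z(\mathrm{fork})$ converges as $z\uparrow1$, then $(\mathrm S_\alpha)$ holds for some $\alpha\in(1,2]$.*

*Proof.* By (8) and (10), $r$ is bounded near $0$. The function $h=\psi'/\psi''$ satisfies

$$h'=1+r.$$

Suppose that $h(0+)>0$. Then $\psi''=\psi'/h$ is bounded. Also $\psi'=h\psi''$ is bounded below near $0$, because $\psi''$ is positive and nonincreasing. By (9) and (10), $G\cdot\mathbb Q_z(\text{fork})$ is then bounded. This contradicts (8), since $G\to\infty$.

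So $h(0+)=0$, and integrating $h'$ gives (11). Integrating the lower bound in (11) gives $\psi'(q)=O(q^c)$. Thus $1-m=\psi'(0+)=0$.

If $\mathbb Q_z(\text{fork})$ converges, then $r(q)$ has a finite limit $r_0$ as $q\downarrow0$, and $h(q)\sim(1+r_0)q$. In other words,

$$\frac{q\psi''(q)}{\psi'(q)}\to\alpha-1,\qquad\text{where}\qquad\alpha=1+\frac1{1+r_0}\in(1,2].$$

Hence $\psi'$ is regularly varying at $0$ with index $\alpha-1$, and

$$\psi''(q)=\sum_kk(k-1)\mu(k)(1-q)^{k-2}$$

is regularly varying with index $\alpha-2$. By Karamata's Tauberian theorem [Fel71, XIII.5], $\sum_{k\le x}k(k-1)\mu(k)$ is regularly varying with index $2-\alpha$. Since $\mu$ has a finite mean, so is $\sum_{k\le x}k^2\mu(k)$. ∎

**Lemma 8.** *Assume* (N) *and write $z=e^{-\lambda}$. Then*

$$\lim_{K\to\infty}\limsup_{z\uparrow1}\frac{\delta(z)}{\delta(z^K)}=0,$$

*and $\lambda n$ is tight under $\mathbb Q_z$ as $z\uparrow1$.*

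*Proof.* For $0<v\le u\le q_0$, (11) gives

$$(u/v)^c\le\frac{\psi'(u)}{\psi'(v)}\le\frac uv,\qquad\frac uv\le\frac{\psi(u)}{\psi(v)}\le(u/v)^2.$$

Fix $K>1$ and take $u=1-Z(z^K)$ and $v=1-Z(z)$. By (10), $\psi(u)/\psi(v)\to K$. So all limit points of $u/v$ lie in $[\sqrt K,K]$, and those of $\delta(z^K)/\delta(z)$ lie in $[K^{c/2},K]$. This proves the first claim.

By (8)–(11), $G(z)$ is of order $q^{-2}\delta(z)^{-3}$. The bounds just obtained, with $K=2$, show that $\mathbb Q_z[e^{\lambda n/2}]=G(\sqrt z)/G(z)$ is bounded. ∎

## 5 Recognizing stars in the limit

### 5.1 Frames of laminations

A *lamination* is a compact subset of $\overline{\mathbb D}$ which contains $\mathbb S^1$ and is a union of chords that do not cross in the open disk. Laminations form a closed set for the Hausdorff distance. We add $\mathbb S^1$ to every noncrossing tree, which does not affect limits.

The *faces* of a lamination are the components of its complement in the open disk. They are convex. The *arcs* of a face $V$ are the components of $\mathbb S^1\setminus\overline V$. The chord joining the endpoints of such an arc lies in $\partial V$. For a noncrossing tree, the arcs of the faces are exactly the open arcs cut out by the edges.

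Fix four distinct marks $X_1,\dots,X_4$ on $\mathbb S^1$, none of which is an endpoint of an arc. This holds almost surely for independent uniform marks. Call an arc *simple* if it contains exactly one mark. Call a face *central* if none of its arcs contains three or more marks. Then

$$\text{every simple arc }I\text{ is contained in an arc of every central face }V.\tag{12}$$

Indeed, $V$ lies on one side of the chord of $I$. If it lay on the side of $I$, the three other marks would belong to a single arc of $V$.

A *frame* is a family $(J_1,\dots,J_4)$ in which $J_i$ is a simple arc of a central face and contains $X_i$. By (12), $J_i$ contains every simple arc through $X_i$. So a frame is unique when it exists, and its arcs are disjoint. They leave four gaps on the circle, possibly reduced to points. Let $\Gamma$ be the second largest length of a gap, with $\Gamma=0$ if there is no frame.

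**Lemma 9.**

1. *A noncrossing tree in which every mark lies in a simple arc has a frame.*
2. *Let $L_j\to L$ be laminations with the same marks. Suppose that every $L_j$ has a frame whose arcs have length at least $\varepsilon>0$. Then $L$ has a frame, and the frames of $L_j$ converge to it.*

*Proof.* For the first assertion, take a longest simple arc through $X_i$, and let $V$ be its face. If an arc of $V$ contained the three other marks, the complementary arc would be a longer simple arc through $X_i$. So $V$ is central.

For the second, fix $i$ and let $V_j$ be the central face of the $i$-th arc of the frame of $L_j$. By (12), each mark lies in an arc of $V_j$ of length at least $\varepsilon$. At least three of these arcs are distinct, so $V_j$ contains a disk whose radius depends only on $\varepsilon$.

Along a subsequence, $\overline{V_j}$ converges to a convex set $K$ with nonempty interior, and the marked arcs converge. The interior of $K$ avoids $L$ and its boundary lies in $L$, so this interior is a face $V$ of $L$. The limits of the marked arcs are arcs of $V$. No mark is an endpoint of these arcs, so the marks are distributed among them as they are for $V_j$ when $j$ is large. Thus $V$ is central and its arc through $X_i$ is simple. Uniqueness of the frame gives convergence of the whole sequence. ∎

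### 5.2 Frames of random trees

**Lemma 10.** *Assume* (N). *Let $E^\varepsilon$ be the event that there is a frame whose arcs have length at least $\varepsilon$. Then:*

1. *$\lim_{\varepsilon\downarrow0}\liminf_{z\uparrow1}\mathbb Q_z(E^\varepsilon)=1$;*
2. *$\lim_{z\uparrow1}\mathbb Q_z(\mathrm{star},\ \Gamma>\gamma)=0$ for every $\gamma>0$;*
3. *$\lim_{\gamma\downarrow0}\limsup_{z\uparrow1}\mathbb Q_z(\mathrm{fork},\ \Gamma\le\gamma)=0$.*

*Proof.* We use the product decompositions (9). Call a random number of vertices $Y$ *macroscopic* if $1/(\lambda Y)$ is tight as $z=e^{-\lambda}\uparrow1$. By Lemma 8, $n/Y$ is then tight as well.

*Step 1: sequences of blocks.* Consider a leg, or the middle part of a fork. It contains $H$ independent blocks, where $\mathbb Q_z(H=k)=\delta(1-\delta)^k$. Since $m=1$, we have $\delta\to0$, so $H\to\infty$ in probability. The size $Y$ of a block satisfies

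$$\mathbb Q_z[s^Y]=\frac{1-\delta(zs)}{1-\delta(z)}\longrightarrow1-\delta(s).\tag{13}$$

The limit tends to $1$ as $s\uparrow1$, so $Y$ is tight.

By rule (1), each block occupies two runs of consecutive vertices, possibly empty, one on each side of the part of the tree that follows it. Call them left and right. Reversing all the orders in a block preserves its weight and exchanges its runs. So the path vertices of the successive blocks lie on the left or on the right according to independent fair coins.

Call an edge *crossing* if it joins two consecutive path vertices lying on opposite sides. Whp there are crossing edges. The blocks up to the first one contain $O_P(1)$ vertices in total, and so do the blocks from the last one onwards.

*Step 2: legs.* The size of a leg has generating function $M(zs)/M(z)\le\delta(z)/\delta(zs)$. Take $s=e^{-K\lambda}$ and apply Markov's inequality and Lemma 8: legs are macroscopic.

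The first crossing edge of the $i$-th leg cuts out a simple arc $I_i$ through $X_i$, which covers the whole leg except for $O_P(1)$ vertices. By Lemma 9 there is a frame whp, and $J_i\supset I_i$. This proves the first assertion.

*Step 3: stars.* For fixed $K$, the stars whose center has degree at most $K$ have generating function $O(M^4)$. By (9), $G\ge c'M^4/\delta$ for some $c'>0$, so their probability tends to $0$.

Given that the center $v$ has degree $d>K$, the four legs occupy uniform positions among its $d$ branches. Two of them are consecutive with probability $O(1/K)$. The other branches are independent, and their sizes are tight, with generating function $Z(zs)/Z(z)\to Z(s)$.

Number the legs according to the order at $v$, and suppose that no two are consecutive. The edge from $v$ to the branch just before leg $2$ cuts out a simple arc $I_1'$ containing leg $1$. The edge from $v$ to the branch just after leg $3$ cuts out a simple arc $I_4'$ containing leg $4$.

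The arcs $I_4'$ and $I_1'$ share the endpoint $v$. There are $O_P(1)$ vertices between $I_1'$ and $I_2$, and likewise between $I_3$ and $I_4'$. The arcs of the frame contain these four arcs, so three of its gaps have length $O_P(1/n)$. This proves the second assertion.

*Step 4: forks.* Let $Y^{\mathrm L}$ be the size of the left run of a block, and let $\Lambda$ be the total size of the left runs in the middle part of the fork. Symmetry and the subadditivity of $y\mapsto1-s^y$ give $\mathbb Q_z[1-s^Y]\le2\,\mathbb Q_z[1-s^{Y^{\mathrm L}}]$. With (13), this yields

$$\mathbb Q_z[s^\Lambda]=\frac{\delta(z)}{\delta(z)+(1-\delta(z))\,\mathbb Q_z[1-s^{Y^{\mathrm L}}]}\le\frac{2\delta(z)}{\delta(zs)}.$$

As in Step 2, $\Lambda$ is macroscopic. The same holds for the right runs.

By Step 1, the first and last crossing edges of the middle part therefore have a macroscopic number of vertices between them on each of the two sides. Both edges separate the two pairs of marks. Since edges do not cross, the arcs of the frame through one pair lie beyond the first edge, and those through the other pair lie beyond the last edge. So two distinct gaps are macroscopic. This proves the third assertion. ∎

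### 5.3 Proof of Theorem 1

The sufficiency of $(\mathrm S_\alpha)$ is [KM16, Theorem 1], and the second part of the theorem is contained in Proposition 5. The sets $\mathbf L_\alpha$, $\alpha\in[1,2]$, have distinct dimensions. It thus remains to show that if $\mathscr T_n$ converges in distribution to some $\mathbf L$, then (C) or some $(\mathrm S_\alpha)$ holds.

If (N) fails, then $\mathbf L=\overline{\mathbb D}$ almost surely, and (C) holds by Proposition 5.

Assume (N), and take any sequence $z_j\uparrow1$. Since $n\to\infty$ under $\mathbb Q_{z_j}$, the corresponding trees converge in distribution to $\mathbf L$. By Skorokhod's theorem we may assume that they converge almost surely. Use the same independent uniform marks for all of them, and let $\Gamma_j$ and $E_j^\varepsilon$ refer to the $j$-th tree.

By Lemma 9, on the event that $E_j^\varepsilon$ occurs infinitely often, $\mathbf L$ has a frame and $\Gamma_j\to\Gamma(\mathbf L)$ along those $j$. By the first part of Lemma 10, it follows that $\Gamma_j\to\Gamma(\mathbf L)$ in probability. For every $\gamma>0$, (8) gives

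$$\big|\mathbb Q_{z_j}(\text{fork})-\mathbb P(\Gamma_j>\gamma)\big|\le\mathbb Q_{z_j}(\text{fork},\ \Gamma\le\gamma)+\mathbb Q_{z_j}(\text{star},\ \Gamma>\gamma)+o(1).$$

Let $j\to\infty$, and then $\gamma\downarrow0$ along continuity points of the law of $\Gamma(\mathbf L)$. The other two parts of Lemma 10 show that

$$\mathbb Q_{z_j}(\text{fork})\to\mathbb P(\Gamma(\mathbf L)>0).$$

The sequence $(z_j)$ was arbitrary, so $\mathbb Q_z(\text{fork})$ converges as $z\uparrow1$. By Proposition 7, $(\mathrm S_\alpha)$ holds for some $\alpha\in(1,2]$. ∎

## 6 Applications

Let $\xi_1,\xi_2,\dots$ be independent with law $\mu$, and set $S_n=\xi_1+\dots+\xi_n$.

### 6.1 Classical condensation regimes

*Proof of Corollary 2.* In the first and third cases, the maximal outdegree of $\tau_n$ is $(1-m)n+o_P(n)$. This is proved in [Kor15] for an index smaller than $-2$, in [KV25] for the index $-2$, and in [JJS11, Section 2] for factorial weights, where $m=0$. By Lemma 4, the same holds for the maximal degree of $\mathscr T_n$.

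The vertices of degree at most $K+1$ contribute $n\sum_{k\le K}k\mu(k)+o_P(n)$ to $\sum_v(d_v-1)=n-2$. Letting $K\to\infty$ shows that the second largest degree is $o_P(n)$. The squares of all degrees but the largest thus sum to $o_P(n^2)$, and (C) holds.

In the second case, choose $a_n$ with $n\mathbb P(\xi_1\ge a_n)\to1$. By [KR19, Section 1.3 and Theorem 1], there is a regularly varying sequence $b_n$ of index $1$ with the following properties: $a_n=o(b_n)$, the sequence $(S_n-n+b_n)/a_n$ is tight, and the maximal outdegree of $\tau_n$ is $b_n+o_P(b_n)$. Also $\sum_{i\le n}\xi_i^2=O_P(a_n^2)$, because $\xi_1^2$ has a regularly varying tail of index $-1/2$.

Up to their order, the outdegrees of $\tau_n$ are $\xi_1,\dots,\xi_n$ conditioned on $S_n=n-1$. Letting one variable make up the deficit of the others gives $\mathbb P(S_n=n-1)\ge c\,n\mu(\lfloor b_n\rfloor)$. On the other hand, the probability that $S_n=n-1$, that one variable is at least $b_n/2$, and that the squares of the others sum to more than $\varepsilon b_n^2$, is at most

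$$n\sup_{k\ge b_n/2}\mu(k)\cdot\mathbb P\Big(\sum_{i<n}\xi_i^2>\varepsilon b_n^2\Big)=o\big(n\mu(\lfloor b_n\rfloor)\big).$$

Since $n=o(b_n^2)$, condition (C) follows from Lemma 4. ∎

### 6.2 A Cauchy law without a limit

*Proof of Theorem 3.* Set $h_j=2^{2^j}$ and $\varepsilon_j=(\log h_j)^{-1/4}$. For $k\ge k_0$, let $\mu(k)=(k\log k)^{-2}$, with the exceptions

$$\mu(h_j)=\frac{\varepsilon_j}{h_j\log^2h_j},\qquad\mu(k)=0\quad\text{if}\quad|k-2h_j|\le\varepsilon_jh_j.$$

Let $\mu(k)=0$ for $2\le k<k_0$. For $k_0$ large, we can choose $\mu(0),\mu(1)>0$ so that $\mu$ is a probability distribution with mean $1$. Take $w(k+1)=\mu(k)/(k+1)$.

Since $\varepsilon_j\to0$, we have $\mu([k,\infty))\sim1/(k\log^2k)$. So $(\mathrm S_\alpha)$ fails for every $\alpha\in(1,2]$. By Theorem 1, it suffices to disprove (C).

Set $a_n=n/\log^2n$ and $b_n=n\sum_{k>a_n}k\mu(k)\sim n/\log n$. Then $(S_n-n+b_n)/a_n$ converges to an asymmetric Cauchy law, whose density is continuous, bounded and positive. The local limit theorem [IL71, Theorem 4.2.1] gives

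$$\sup_x\mathbb P(S_n=x)=O(1/a_n),\qquad\mathbb P(S_n=x)\ge c/a_n\quad\text{when }x=n-b_n+O(a_n).\tag{14}$$

As $b_{n+1}-b_n=O(a_n)$, we can choose $n=n_j$ with $b_n=2h_j+O(a_n)$. Write $h=h_j$, $\varepsilon=\varepsilon_j$ and $\ell=\log n$. Then

$$h\sim\frac n{2\ell},\qquad a_n\sim\frac{2h}\ell,\qquad\varepsilon\sim\ell^{-1/4},\qquad n\mu(h)\sim\frac{2\varepsilon}\ell.$$

For $a_n\le y\le h$, the tail estimate yields

$$\mathbb E[\xi_1^2;\ \xi_1\le y]=O(y/\ell^2),\qquad n\,\mathbb E[\xi_1;\ \xi_1\le y]=n-b_n+O(a_n\log\ell).\tag{15}$$

We estimate three parts of the event $\{S_n=n-2\}$.

*Exactly two variables equal $h$.* By (14), this part has probability at least

$$\binom n2\mu(h)^2\,\frac{c-O(n\mu(h))}{a_n}\ \ge\ \frac{c'\varepsilon^2}{\ell^2a_n}.\tag{16}$$

*Some variable takes a value $k\ge h/16$ other than $h$.* Such a value satisfies $\mu(k)=O((h\ell)^{-2})$ and $|k-2h|>\varepsilon h$. The sum of the other variables is then at distance at least $\varepsilon h/2$ from $n-b_n$. By truncation at $\varepsilon h$, Chebyshev's inequality and (15), such a deviation has probability $O(1/(\varepsilon\ell))$. This part thus has probability

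$$O\Big(\frac n{(h\ell)^2}\cdot\frac1{\varepsilon\ell}\Big)=O\Big(\frac1{\varepsilon\ell^3a_n}\Big).$$

*At most one variable equals $h$, and all others are below $h/16$.* These others have a prescribed sum, which is at least $n-b_n+h-O(a_n)$. Split them into two halves. One half has a sum of at least $(n-b_n)/2+h/3$.

Bennett's inequality bounds the probability of a deviation $t$ above the mean, for independent terms in $[0,y]$ of total variance at most $V$, by $(eV/(ty))^{t/y}$. By (15), we may apply it with $y=h/16$, $t=h/4$ and $V=O(h^2/\ell)$, which gives $O(\ell^{-4})$. Given this half, the other one takes the required value with probability $O(1/a_n)$. As $n\mu(h)\to0$, this part has probability $O(\ell^{-4}/a_n)$.

Since $\varepsilon^3\ell\to\infty$, the last two parts are negligible compared with (16). So, given $S_n=n-2$, whp the maximum of the $\xi_i$ equals $h$ and is attained at least twice. By (3), the ratio in (C) is whp at most $1/2$ along $(n_j)$, and (C) fails. ∎

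## References

[ADMM21] L. Addario-Berry, S. Donderwinkel, M. Maazoun and J. B. Martin, *The Foata–Fuchs proof of Cayley's formula, and its probabilistic uses*, arXiv:2107.09726.

[Ald94] D. Aldous, *Triangulating the circle, at random*, Amer. Math. Monthly 101 (1994).

[BHT21] G. Berzunza Ojeda, C. Holmgren and P. Thévenin, *Convergence of trees with a given degree sequence and of their associated laminations*, arXiv:2111.07748.

[CK14] N. Curien and I. Kortchemski, *Random non-crossing plane configurations: a conditioned Galton–Watson tree approach*, Random Structures Algorithms 45 (2014).

[Duq03] T. Duquesne, *A limit theorem for the contour process of conditioned Galton–Watson trees*, Ann. Probab. 31 (2003).

[DLG02] T. Duquesne and J.-F. Le Gall, *Random trees, Lévy processes and spatial branching processes*, Astérisque 281 (2002).

[Fel71] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

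[FF70] D. Foata and A. Fuchs, *Réarrangements de fonctions et dénombrement*, J. Combin. Theory 8 (1970).

[HPW09] B. Haas, J. Pitman and M. Winkel, *Spinal partitions and invariance under re-rooting of continuum random trees*, Ann. Probab. 37 (2009).

[IL71] I. A. Ibragimov and Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

[Jan12] S. Janson, *Simply generated trees, conditioned Galton–Watson trees, random allocations and condensation*, Probab. Surv. 9 (2012).

[JJS11] S. Janson, T. Jonsson and S. Ö. Stefánsson, *Random trees with superexponential branching weights*, arXiv:1104.2810.

[JS11] T. Jonsson and S. Ö. Stefánsson, *Condensation in nongeneric trees*, J. Stat. Phys. 142 (2011).

[Kor14] I. Kortchemski, *Random stable laminations of the disk*, Ann. Probab. 42 (2014).

[Kor15] I. Kortchemski, *Limit theorems for conditioned non-generic Galton–Watson trees*, Ann. Inst. Henri Poincaré Probab. Stat. 51 (2015).

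[KM16] I. Kortchemski and C. Marzouk, *Triangulating stable laminations*, Electron. J. Probab. 21 (2016); arXiv:1509.02829.

[KR19] I. Kortchemski and L. Richier, *Condensation in critical Cauchy Bienaymé–Galton–Watson trees*, Ann. Appl. Probab. 29 (2019).

[KV25] I. Kortchemski and L. Vetter, *Condensation in subcritical Cauchy Bienaymé trees*, arXiv:2503.07530.

[LGP08] J.-F. Le Gall and F. Paulin, *Scaling limits of bipartite planar maps are homeomorphic to the 2-sphere*, Geom. Funct. Anal. 18 (2008).

[MP02] J.-F. Marckert and A. Panholzer, *Noncrossing trees are almost conditioned Galton–Watson trees*, Random Structures Algorithms 20 (2002).

[Mar22] C. Marzouk, *Scaling limits of random looptrees and bipartite plane maps with prescribed large faces*, arXiv:2202.08666.

[PP02] A. Panholzer and H. Prodinger, *Bijections for ternary trees and non-crossing trees*, Discrete Math. 250 (2002).

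[Sla72] R. S. Slack, *Further notes on branching processes with mean 1*, Z. Wahrsch. Verw. Gebiete 25 (1972).
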